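\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\avN}{\frac1N\sum_{n=1}^N}
\newcommand{\avH}{\frac1H\sum_{h=1}^H}

\begin{document}

\title[Characteristic factors for multiterm return times]{A short route to the pointwise characteristic factors for multiterm return times averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assani and Presser proved that the Host--Kra--Ziegler factors and the distal factors are pointwise characteristic for the multiterm return times averages. We give a short proof based on Birkhoff's theorem, the ergodic decomposition and the disintegration of measures. The return times theorems of Bourgain and Rudolph are not assumed but come out of the same argument, and no structure theory is needed.
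\end{abstract}

\maketitle

\section{Introduction}

Bourgain's return times theorem \cite{Bo} says that the values of a bounded function along a typical orbit are good weights for the pointwise ergodic theorem in all other systems at once. The proof by Bourgain, Furstenberg, Katznelson and Ornstein \cite{BFKO} also shows that the weighted averages tend to zero when the function is orthogonal to the Kronecker factor. Both facts have analogues for the averages
\begin{equation}\label{avg}
\avN f(T^nx)\,g_1(S_1^ny_1)\cdots g_k(S_k^ny_k),\qquad k\ge1 .
\end{equation}
Here a \emph{system} is a probability space with a measure preserving transformation, and functions are complex valued.

\begin{defn}
Fix a system $(X,\mu,T)$ and $f\in L^\infty(\mu)$. A statement about \eqref{avg} holds \emph{universally} if it holds
\begin{itemize}
\item for $\mu$-a.e.\ $x$,
\item for every system $(Y_1,\nu_1,S_1)$, every $g_1\in L^\infty(\nu_1)$ and $\nu_1$-a.e.\ $y_1$, \ \dots,
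\item for every system $(Y_k,\nu_k,S_k)$, every $g_k\in L^\infty(\nu_k)$ and $\nu_k$-a.e.\ $y_k$.
\end{itemize}
Each exceptional set may depend on the earlier choices, but not on the later ones.
\end{defn}

\begin{theo}[Rudolph \cite{Ru98}]\label{conv}
For every system $(X,\mu,T)$ and $f\in L^\infty(\mu)$, the averages \eqref{avg} converge universally.
\end{theo}

Assani and Presser \cite{AP} asked what takes the place of the Kronecker factor when $k\geq2$.

\begin{defn}
A factor $\cA$ of $(X,\mu,T)$ is \emph{pointwise characteristic for the $k$-th return times averages} if, for every $f\in L^\infty(\mu)$, the averages \eqref{avg} with $f-\E(f|\cA)$ in place of $f$ tend to $0$ universally.
\end{defn}

They gave two answers. One uses the factors $\cZ_k$ of Host and Kra \cite{HK} and Ziegler \cite{Zi}. The other uses Furstenberg's distal factors $\cA_k$ \cite{Fu} and associated seminorms $N_k$. The definitions are recalled in Sections \ref{secZ} and \ref{secA}.

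\begin{theo}[{\cite[Theorem 4]{AP}}]\label{thZ}
In an ergodic system, $\cZ_k$ is pointwise characteristic for the $k$-th return times averages.
\end{theo}

\begin{theo}[{\cite[Theorems 3 and 5]{AP}}]\label{thA}
In an ergodic system, $\cA_k$ is pointwise characteristic for the $k$-th return times averages. Moreover, for every $f\in L^\infty(\mu)$ we have, universally for functions with $\|g_j\|_\infty\le1$,
\begin{equation}\label{bound}
\limsup_N\,\sup_{t\in\mathbb R}\Big|\avN f(T^nx)\,g_1(S_1^ny_1)\cdots g_k(S_k^ny_k)\,e^{2\pi int}\Big|^2\le N_{k+1}(f)^2 .
\end{equation}
\end{theo}

In \cite{AP} the right side of \eqref{bound} carries an unspecified absolute constant.

The proofs in \cite{AP} take Theorem \ref{conv} and the result of \cite{BFKO} as known, and use them to turn estimates in norm into pointwise statements. Zorin-Kranich \cite{ZK} removed the dependence on Theorem \ref{conv} by proving it together with Theorem \ref{thZ}. His proof relies on the orthogonality criterion of \cite{BFKO}, the Host--Kra structure theorem and equidistribution on nilmanifolds.

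We use none of these results. The proof rests on two observations. First, a counterexample to the orthogonality criterion can always be replaced by one with a definitely smaller $L^2$ norm, so there is none (Lemma \ref{criterion}). Second, the measure that arises in passing from $k$ terms to $k+1$ has an extra invariance, and this allows two ``almost every'' quantifiers to be exchanged without identifying the measure (Lemma \ref{step}).

Much of the framework comes from earlier work. The second assertion of Lemma \ref{criterion} is the criterion of \cite{BFKO}. Proving it through joinings with many copies of the first system is Rudolph's idea \cite{Ru94}; see also the account in \cite{APs}. We carry this out by an energy decrement, a standard device related to Austin's sated extensions \cite{Au}. The sets $G_k$ below are in the spirit of Rudolph's fully generic sequences \cite{Ru98}, and we claim no novelty for the idea of a genericity property that survives the adjunction of a typical point. The work closest to ours is \cite{ZK}, which has the simultaneous induction over cube spaces, formula \eqref{mu1}, and the exchange of quantifiers. There the exchange is justified by computing the limit measures through Kronecker factors and nilsystems. The invariance in Lemma \ref{step} replaces that computation.

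\section{Orthogonality to $\cZ_k$ forces the averages to vanish}\label{secZ}

\begin{defn}
Let $(X,\mu,T)$ be ergodic. For $f\in L^\infty(\mu)$ put $\Delta_hf=f\cdot\overline{f\circ T^h}$ and
\begin{equation}\label{rec}
\hk{f}_1=\Big|\int f\,d\mu\Big|,\qquad \hk{f}_{k+1}^{2^{k+1}}=\lim_H\avH\hk{\Delta_hf}_k^{2^k}.
\end{equation}
These are seminorms, and the factor $\cZ_k$ is characterized by the property that $\E(f|\cZ_k)=0$ if and only if $\hk{f}_{k+1}=0$; see \cite{HK}, or \cite[Chapters 8 and 9]{HKb}.
\end{defn}

We work in \emph{compact systems}, that is, compact metric spaces with a continuous self-map. The map is always written $T$, products carry the diagonal map, and measures are Borel probability measures. A point $z$ is \emph{generic} if $\avN\delta_{T^nz}$ converges weak$^*$. The limit $m_z$ is invariant, but we do not require it to be ergodic. The generic points form a Borel set, on which $z\mapsto m_z$ is Borel.

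Let $\mu$ be an invariant measure and let $\cI$ denote the invariant $\sigma$-algebra. By Birkhoff's theorem, $\mu$-a.e.\ $z$ is generic, and $\int\phi\,dm_z=\E(\phi|\cI)(z)$ a.e.\ for each continuous $\phi$. In particular $m_z=\mu$ a.e.\ if $\mu$ is ergodic.

The first lemma says that a generic orbit need only be tested against its own system.

\begin{lemma}\label{criterion}
Let $z$ be a generic point of a compact system $Z$, and let $F\in C(Z)$. For a compact system $Y$, $g\in C(Y)$ and $y\in Y$ write
\[
M_N(g,y)=\avN F(T^nz)\,g(T^ny).
\]
If $M_N(\overline F,z')$ converges for $m_z$-a.e.\ $z'\in Z$, then for every $Y$, every $g$ and every invariant measure $\nu$ on $Y$, the sequence $M_N(g,y)$ converges for $\nu$-a.e.\ $y$. The same is true with ``converges'' replaced by ``converges to $0$'' in both places.
\end{lemma}

\begin{proof}
We may assume $|F|\le1$. For the first assertion let $D(g,y)=\limsup_{N,N'}|M_N(g,y)-M_{N'}(g,y)|$, and for the second let $D(g,y)=\limsup_N|M_N(g,y)|$. In either case $D(g,\cdot)$ is Borel, $W=\{z':D(\overline F,z')=0\}$ has $m_z$-measure $1$, and we must show that $D(g,\cdot)=0$ $\nu$-a.e.

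Suppose this fails. By the ergodic decomposition there are $\varepsilon>0$ and a triple $(Y,\nu,g)$ such that
\begin{equation}\label{bad}
\nu\text{ is ergodic}\quad\text{and}\quad \nu\{y:D(g,y)>2\varepsilon\}>0 .
\end{equation}
From any such triple we construct another, with the same $\varepsilon$, for which $\int|g|^2d\nu$ is smaller by at least $\varepsilon^2$. Since this can be repeated indefinitely, it gives a contradiction.

Choose a generic $y$ with $m_y=\nu$ and $D(g,y)>2\varepsilon$. Then $\limsup_N|M_N(g,y)|>\varepsilon$. So along some subsequence $\avN\delta_{(T^nz,T^ny)}$ converges to an invariant measure $\rho$ on $Z\times Y$ for which $c=\int F\otimes g\,d\rho$ satisfies $|c|>\varepsilon$. The marginals of $\rho$ are $m_z$ and $\nu$. Put
\[
g'(z',y')=g(y')-c\,\overline{F(z')}.
\]
Then
\[
\int|g'|^2d\rho=\int|g|^2d\nu-2|c|^2+|c|^2\int|F|^2dm_z\le\int|g|^2d\nu-\varepsilon^2 .
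\]
Almost every ergodic component of $\rho$ is carried by $W\times Y$ and, since $\nu$ is ergodic, has second marginal $\nu$. Among these components choose $\nu'$ with $\int|g'|^2d\nu'\le\int|g'|^2d\rho$. Because
\[
M_N(g',(z',y'))=M_N(g,y')-c\,M_N(\overline F,z'),
\]
we have $D(g',(z',y'))=D(g,y')$ on $W\times Y$. Hence $(Z\times Y,\nu',g')$ satisfies \eqref{bad}, and it is the required triple.
\end{proof}

Iterating the hypothesis of Lemma \ref{criterion} produces the universal sets.

\begin{defn}
For every compact system $Z$ and $F\in C(Z)$ define subsets of $Z$ by
\begin{align*}
G_0(F)&=\Big\{z\text{ generic}:\ \int F\,dm_z=0\Big\},\\
G_{k+1}(F)&=\big\{z\text{ generic}:\ (z,z')\in G_k(F\otimes\overline F)\text{ for $m_z$-a.e.\ }z'\big\}.
\end{align*}
\end{defn}

These sets are Borel by induction, since $z\mapsto m_z\{z':(z,z')\in B\}$ is Borel for every Borel set $B\subset Z\times Z$. They are respected by isomorphisms of compact systems, such as a permutation of the factors of a product.

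\begin{lemma}\label{full}
Let $\mu$ be an invariant measure on a compact system $Z$, let $F\in C(Z)$ and let $k\ge0$. Then $\mu(G_k(F))=1$ if $F=0$, and also if $\mu$ is ergodic and $\hk{F}_{k+1}=0$.
\end{lemma}

\begin{proof}
For any invariant measure $\mu$ and continuous function $F$ set
\begin{equation}\label{mu1}
\mu^{[1]}=\int\delta_z\times m_z\,d\mu(z),\qquad F^{[1]}=F\otimes\overline F .
\end{equation}
We have $\int\phi\otimes\psi\,d\mu^{[1]}=\int\E(\phi|\cI)\,\E(\psi|\cI)\,d\mu$, so $\mu^{[1]}$ is invariant. Let $\mu^{[j]}$ and $F^{[j]}$ be the results of applying these operations $j$ times. The $\mu^{[j]}$ are the cube measures of \cite{HK}.

We claim that $\int F^{[k+1]}d\mu^{[k+1]}=0$ implies $\mu(G_k(F))=1$, whether or not $\mu$ is ergodic. For $k=0$ this holds because the integral equals $\int|\int F\,dm_z|^2d\mu(z)$. For $k\ge1$, the case $k-1$ applied to $\mu^{[1]}$ and $F^{[1]}$ gives $\mu^{[1]}(G_{k-1}(F\otimes\overline F))=1$. By \eqref{mu1} this says that $\mu(G_k(F))=1$.

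It remains to recall why $\hk{F}_j^{2^j}=\int F^{[j]}d\mu^{[j]}$ for ergodic $\mu$. For $j=1$ it is clear. The passage from $j$ to $j+1$ follows from \eqref{rec} and the mean ergodic theorem:
\[
\hk{F}_{j+1}^{2^{j+1}}=\lim_H\avH\int F^{[j]}\cdot\overline{F^{[j]}\circ T^h}\,d\mu^{[j]}
=\int\big|\E(F^{[j]}|\cI)\big|^2d\mu^{[j]}=\int F^{[j+1]}d\mu^{[j+1]}.\qedhere
\]
\end{proof}

The next lemma shows that each new term in the average costs one level.

\begin{lemma}\label{step}
Let $Z$ and $Y$ be compact systems, $F\in C(Z)$, $g\in C(Y)$, and let $\nu$ be an invariant measure on $Y$. If $k\ge0$ and $z\in G_{k+1}(F)$, then $(z,y)\in G_k(F\otimes g)$ for $\nu$-a.e.\ $y$.
\end{lemma}

\begin{proof}
By hypothesis $(z,z')$ is generic for $m_z$-a.e.\ $z'$. So by the first assertion of Lemma \ref{criterion}, for all $\phi\in C(Z)$ and $\psi\in C(Y)$ the averages $\avN\phi(T^nz)\psi(T^ny)$ converge for $\nu$-a.e.\ $y$. Letting $\phi$ and $\psi$ run through countable dense sets, we see that $(z,y)$ is generic for $\nu$-a.e.\ $y$.

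We now argue by induction on $k$, for all $Z,Y,F,g,\nu$ at once. If $k=0$, then $\avN F(T^nz)\overline{F(T^nz')}\to0$ for $m_z$-a.e.\ $z'$, and the second assertion of Lemma \ref{criterion} finishes the proof.

Let $k\ge1$. Choose $y$ according to $\nu$ and then $(z',y')$ according to $m_{(z,y)}$, and let $P$ be the law of $(z',y,y')$. For $\Phi\in C(Z\times Y\times Y)$, dominated convergence gives
\[
\int\Phi\,dP=\lim_N\avN\int\Phi(T^nz,\,y,\,T^ny)\,d\nu(y).
\]
This formula shows that the first marginal of $P$ is $m_z$. It also shows that \emph{$P$ is invariant under $\mathrm{id}\times T\times T$}, since each integral on the right is unchanged when $y$ is replaced by $Ty$. Disintegrate
\[
P=\int\delta_{z'}\times P_{z'}\,dm_z(z').
\]
By uniqueness of the disintegration, $P_{z'}$ is an invariant measure on the compact system $Y\times Y$ for $m_z$-a.e.\ $z'$.

For $m_z$-a.e.\ $z'$ we also have $(z,z')\in G_k(F\otimes\overline F)$. Apply the induction hypothesis to this point, the function $g\otimes\overline g$ and the measure $P_{z'}$. It gives
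\[
(z,z',y,y')\in G_{k-1}(F\otimes\overline F\otimes g\otimes\overline g)\quad\text{for $P_{z'}$-a.e.\ }(y,y').
\]
As this is a Borel condition, it holds for $P$-a.e.\ $(z',y,y')$. Now exchange the two middle coordinates and return to the definition of $P$. We find that for $\nu$-a.e.\ $y$,
\[
\big((z,y),(z',y')\big)\in G_{k-1}\big((F\otimes g)\otimes\overline{(F\otimes g)}\big)\quad\text{for $m_{(z,y)}$-a.e.\ }(z',y').
\]
For these $y$ we have $(z,y)\in G_k(F\otimes g)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{conv} and \ref{thZ}]
Given a bounded function $g$ on a system $(Y,\nu,S)$, the map $y\mapsto(g(S^ny))_{n\ge0}$ sends $Y$ to the one-sided shift over a closed disc. It carries $\nu$ to an invariant measure, which is ergodic if $\nu$ is, and $g$ is the pullback of the zeroth coordinate. This model depends only on the system and the function. Passing to it changes neither the averages \eqref{avg} nor the seminorms \eqref{rec}, and sets of full measure pull back to sets of full measure. So we may assume that all systems are compact and all functions are continuous.

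For Theorem \ref{thZ}, subtracting $\E(f|\cZ_k)$ before passing to the model lets us assume $\hk{f}_{k+1}=0$. By Lemma \ref{full}, $\mu$-a.e.\ $x$ lies in $G_k(f)$. For such an $x$ and any $(Y_1,\nu_1,S_1)$ and $g_1$, Lemma \ref{step} gives $(x,y_1)\in G_{k-1}(f\otimes g_1)$ for $\nu_1$-a.e.\ $y_1$. After $k$ such steps we have, universally,
\[
(x,y_1,\dots,y_k)\in G_0(f\otimes g_1\otimes\cdots\otimes g_k).
\]
Thus \eqref{avg} tends to $0$.

For Theorem \ref{conv}, start from $x\in G_k(0)$ instead. The same steps show that $(x,y_1,\dots,y_k)$ is universally generic, so \eqref{avg} converges.
\end{proof}

\section{The seminorms of the distal factors $\cA_k$ bound the averages pointwise}\label{secA}

In this section $(X,\mu,T)$ is ergodic. We describe the distal factors as in \cite{AP} and use nothing else about them.

\begin{defn}
The factor $\cA_0$ is trivial. For $k\ge0$ and $f\in L^\infty(\mu)$ let
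\[
N_{k+1}(f)^4=\lim_H\avH\|\E(\Delta_hf|\cA_k)\|_2^2 .
\]
Then $\cA_{k+1}$ is the factor for which $\E(f|\cA_{k+1})=0$ if and only if $N_{k+1}(f)=0$.
\end{defn}

The following comparison is well known.

\begin{lemma}\label{incl}
For every $k\geq0$ we have $\cZ_k\subset\cA_k$.
\end{lemma}

\begin{proof}
Both factors are trivial for $k=0$. Let $k\geq1$ and assume $\cZ_{k-1}\subset\cA_{k-1}$. An immediate induction from \eqref{rec} gives $\hk{\phi}_k^{2^k}\le\int|\phi|\,d\mu$ whenever $|\phi|\le1$. For such $\phi$, since $\hk{\phi-\E(\phi|\cZ_{k-1})}_k=0$,
\[
\hk{\phi}_k^{2^k}=\hk{\E(\phi|\cZ_{k-1})}_k^{2^k}\le\|\E(\phi|\cZ_{k-1})\|_2\le\|\E(\phi|\cA_{k-1})\|_2 .
\]
Take $\phi=\Delta_hf$ with $|f|\le1$, average over $h$ and use the Cauchy--Schwarz inequality. This gives $\hk{f}_{k+1}^{2^{k+1}}\le N_k(f)^2$. So every bounded function orthogonal to $\cA_k$ is orthogonal to $\cZ_k$, which proves the inclusion.
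\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{incl}, $f-\E(f|\cA_k)$ is orthogonal to $\cZ_k$. The first assertion therefore follows from Theorem \ref{thZ}.

Now let $\|g_j\|_\infty\le1$, write $u_n=f(T^nx)g_1(S_1^ny_1)\cdots g_k(S_k^ny_k)$, and put
\[
\gamma_h=\limsup_N\Big|\avN u_n\overline{u_{n+h}}\Big|.
\]
The average defining $\gamma_h$ is \eqref{avg} for the functions $\Delta_hf,\Delta_hg_1,\dots,\Delta_hg_k$. By the first assertion and Birkhoff's theorem, universally
\begin{equation}\label{gamma}
\gamma_h\le\lim_N\avN|\E(\Delta_hf|\cA_k)(T^nx)|\le\|\E(\Delta_hf|\cA_k)\|_2 .
\end{equation}
Intersecting countably many sets of full measure at each stage, we obtain \eqref{gamma} for all $h$ simultaneously.

We finish with van der Corput's argument. Fix $H$ and replace $u_ne^{2\pi int}$ by the mean of its next $H$ values. This changes the average by $O(H/N)$, uniformly in $t$. The Cauchy--Schwarz inequality then bounds the left side of \eqref{bound} by
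\[
\frac1{H^2}\sum_{h,h'=1}^H\gamma_{|h-h'|}=\frac{\gamma_0}H+\frac2{H^2}\sum_{j=1}^{H-1}\sum_{h=1}^j\gamma_h .
\]
By \eqref{gamma} and the Cauchy--Schwarz inequality, $\limsup_j\frac1j\sum_{h=1}^j\gamma_h\le N_{k+1}(f)^2$. Letting $H\to\infty$ gives \eqref{bound}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The measures $m_{(z,y)}$ and $P_{z'}$ are never identified or shown to be ergodic. This is possible because Lemma \ref{criterion} assumes ergodicity of neither $m_z$ nor $\nu$.
\item The paper \cite{ZK} contains more than Theorems \ref{conv} and \ref{thZ}. It also treats characteristic factors for the functions $g_j$, nilsequence weights and tempered F\o lner sequences. We do not address those extensions.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AP} I. Assani and K. Presser, \emph{Pointwise characteristic factors for the multiterm return times theorem}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 341--360; arXiv:1012.3132.

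\bibitem{APs} I. Assani and K. Presser, \emph{A survey of the return times theorem}, arXiv:1209.0856.

\bibitem{Au} T. Austin, \emph{Pleasant extensions retaining algebraic structure, I}, J. Anal. Math. \textbf{125} (2015), 1--36.

\bibitem{Bo} J. Bourgain, \emph{Temps de retour pour les syst\`emes dynamiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 483--485.

\bibitem{BFKO} J. Bourgain, H. Furstenberg, Y. Katznelson and D. S. Ornstein, \emph{Appendix on return-time sequences}, Publ. Math. IH\'ES \textbf{69} (1989), 42--45.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{HKb} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. \textbf{236}, Amer. Math. Soc., 2018.

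\bibitem{Ru94} D. J. Rudolph, \emph{A joinings proof of Bourgain's return time theorem}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 197--203.

\bibitem{Ru98} D. J. Rudolph, \emph{Fully generic sequences and a multiple-term return-times theorem}, Invent. Math. \textbf{131} (1998), 199--228.

\bibitem{Zi} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\bibitem{ZK} P. Zorin-Kranich, \emph{Cube spaces and the multiple term return times theorem}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1747--1760; arXiv:1210.5202.

\end{thebibliography}

\end{document}
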